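\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in,centering]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\sv}{\mathsf s}
\newcommand{\nn}{\mathbf n}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\title[Optimal curvature conditions for bilinear maximal averages]{Sobolev smoothing and the optimal curvature condition for bilinear maximal averages over hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study bilinear maximal averages over a hypersurface in $\R^{2d}$ with at least $k$ nonzero principal curvatures, with dilations in a set of upper Minkowski dimension $\beta$. Borges, Foster and Ou proved $L^2\times L^2\to L^2$ Sobolev smoothing of every order below $(k-d-\beta)/2$. We replace this by an exponent that does not depend on $d$. It is optimal for all $k\ge2$ when $\beta=0$, and for all dilation sets when $k=2$ or $k\ge7$ is odd. As a consequence, the full maximal operator maps $L^2\times L^2$ to $L^1$ whenever $k\ge3$, where $k\ge d+2$ was previously required. In every dimension $d\ge2$ this can fail for $k=2$.
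\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d\ge2$, let $S\subset\R^{2d}$ be a smooth hypersurface, and let $d\mu=\psi\,dS$ with $\psi\in C_c^\infty(S)$. We call $\mu$ \emph{$k$-curved} if at least $k$ principal curvatures of $S$ are nonzero at every point of $\supp\psi$. The main case is surface measure on a closed (compact and boundaryless) hypersurface. For Schwartz functions $f,g$ on $\R^d$, put
\[
\A_t(f,g)(x)=\int f(x-ty)g(x-tz)\,d\mu(y,z).
\]
A nonempty set $E\subset[1,2]$ determines the single-scale and multi-scale maximal operators
\[
\A_E(f,g)=\sup_{t\in E}|\A_t(f,g)|,\qquad
\M_E(f,g)=\sup_{l\in\Z}\sup_{t\in E}|\A_{2^lt}(f,g)|.
\]
Throughout, $\beta$ is the upper Minkowski dimension of $E$. We ask how much curvature is needed for the smoothing estimate
\begin{equation}\label{sob}
\|\A_E(f,g)\|_{L^2}\lesssim\|f\|_{H^{-s_1}}\|g\|_{H^{-s_2}},\qquad s_1,s_2\ge0,
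\end{equation}
and for the bound $\M_E:L^2\times L^2\to L^1$.

For the sphere, Jeong and Lee \cite{JL} found the Lebesgue bounds of $\M_{[1,2]}$ by slicing. Their method extends to certain other explicit surfaces \cite{LS}. See \cite{CSS} for spherical averages with fractal dilations, and \cite{survey} for a survey. For general hypersurfaces, earlier results rest on Littman's estimate $|\hat\mu(\xi,\eta)|\lesssim|(\xi,\eta)|^{-k/2}$ \cite{Littman}. Following \cite{GHH}, Chen, Grafakos, He, Honz\'ik and Slav\'ikov\'a \cite{CGHHS} proved that $\M_{[1,2]}:L^2\times L^2\to L^1$ for $k\ge d+3$.

Borges, Foster and Ou \cite[Theorem 1.1]{BFO} then proved the analogue of \eqref{sob} for multipliers that decay, together with their first derivatives, at rate $a$. Their range is $s_1+s_2<(2a-d-\beta)/2$. For hypersurfaces this reads
\begin{equation}\label{old}
s_1+s_2<\tfrac12(k-d-\beta),
\end{equation}
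and it lowers the condition for $\M_{[1,2]}:L^2\times L^2\to L^1$ to $k\ge d+2$. As far as we know, these are the best previous results for general hypersurfaces. Cho, Lee and Shuin \cite{CLS} gave another proof of the second result. They also conjectured \cite[Remark 1]{CLS} that any decay rate above $1/2$ is enough, which would mean that $k\ge2$ suffices.

For general multipliers the exponent of \cite{BFO} cannot be increased (Remark \ref{general}). Any improvement of \eqref{old} must therefore use more than the decay of $\hat\mu$. We use its oscillation.

\subsection*{Main results of the article}
For $2\le k\le 2d-1$ define
\[
\sigma=\sigma(k,\beta)=\frac12\Big\lfloor\frac k2\Big\rfloor-\frac12\min\{\beta,\ell_k\},\qquad
\ell_k=\begin{cases}1,&k\text{ even},\\ 2/3,&k=3,\\ 1/3,&k=5,\\ 0,&k\ge7\text{ odd}.\end{cases}
\]

\begin{thm}[Dimension-free Sobolev smoothing]\label{main}
If $\mu$ is $k$-curved, then \eqref{sob} holds for all $s_1,s_2\ge0$ with $s_1+s_2<\sigma(k,\beta)$.
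\end{thm}

This range is strictly larger than \eqref{old}, except when $k=2d-1$ and $\beta\le\ell_k$, where the two agree. For odd $k\ge7$ it is $s_1+s_2<(k-1)/4$, so the supremum costs nothing, even for $E=[1,2]$. Note that $\sigma>0$ if $k\ge3$, or if $k=2$ and $\beta<1$.

\begin{thm}[Lebesgue bounds for $\M_E$]\label{multi}
Let $\mu$ be $k$-curved, and assume that $k\ge3$, or that $k=2$ and $\beta<1$. Then $\M_E:L^p\times L^q\to L^r$ whenever
\[
1+\frac1{1+2\sigma}<p,q\le\infty,\qquad \frac1r=\frac1p+\frac1q.
\]
In particular, $\M_{[1,2]}:L^2\times L^2\to L^1$ for $k\ge3$, in every dimension $d\ge2$.
\end{thm}

\begin{thm}[Necessary conditions]\label{sharp}
Let $d\ge2$ and $2\le k\le2d-1$.
\begin{enumerate}
\item There is a closed convex hypersurface with $k$-curved surface measure for which \eqref{sob}, for any nonempty $E$, forces $s_1+s_2\le\frac12\lfloor k/2\rfloor$.
\item There is a closed hypersurface with $2$-curved surface measure for which \eqref{sob} forces $s_1+s_2\le(1-\beta)/2$, and for which $\M_{[1,2]}$ is unbounded from $L^2\times L^2$ to $L^1$.
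\end{enumerate}
\end{thm}

So three is exactly the number of curvatures that guarantees $\M_{[1,2]}:L^2\times L^2\to L^1$. For hypersurfaces, the conjecture of \cite{CLS} on this operator is true for $k\ge3$ and false for $k=2$.

\begin{rem}
By Theorem \ref{sharp}, the exponent $\sigma$ is optimal when $\beta=0$, when $k=2$, and when $k\ge7$ is odd. In the remaining cases ($\beta>0$, with $k\in\{3,5\}$ or $k\ge4$ even) we do not determine the optimal exponent. We only show that it lies between $\sigma$ and $\frac12\lfloor k/2\rfloor$. We do not treat the endpoint $s_1+s_2=\sigma$, and we do not claim that the range of $p,q$ in Theorem \ref{multi} is optimal.
\end{rem}

The proof writes $\|\A_t(f,g)\|_2^2$ in terms of linear oscillatory integral operators whose mixed Hessian is antisymmetric on the diagonal. The rank of this matrix gives the fixed-time estimate. Integration in $t$ usually raises the rank by two, which pays for the supremum. For odd $k$, we show that the set where this fails is thin, and we combine its thinness with an oscillatory estimate on small balls.

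Several of the tools come from earlier work. Reducing a trilinear oscillatory integral to H\"ormander's theorem \cite{Hor} by a $TT^*$ argument is an idea of Li \cite{Li}; see also \cite{Xiao}. Decomposing according to the size of a mixed Hessian is the method of Phong and Stein \cite{PS}. The splitting into a coarse and a fine scale is modelled on the proof of nonlinear Brascamp--Lieb inequalities \cite{BBFL}. We discretize $E$ as in \cite{BFO}, and the passage to $\M_E$ is close to the argument in \cite{CLS}.

\subsection*{Outline of the article}
Section \ref{prelim} contains an oscillatory lemma and a counting lemma. Theorems \ref{main}, \ref{multi} and \ref{sharp} are proved in Sections \ref{smoothing}, \ref{lebesgue} and \ref{necessary}, respectively.

\section{Notation and preliminary lemmas}\label{prelim}

We use $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. Let $N(E,\delta)$ be the least number of intervals of length $\delta$ that cover $E$. For each $\eps>0$ we have $N(E,\delta)\lesssim_\eps\delta^{-\beta-\eps}$, and $N(E,\delta)\ge\delta^{-\beta+\eps}$ along a sequence $\delta\to0$.

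The singular values of a matrix $M$ are $\sv_1(M)\ge\sv_2(M)\ge\cdots$. A real antisymmetric matrix has even rank, and its nonzero singular values come in equal pairs. A function $a$ is \emph{adapted} to a ball of radius $r$ if it is supported there and $|\partial^\alpha a|\lesssim_\alpha r^{-|\alpha|}$ for all $\alpha$.

The first lemma is a version of H\"ormander's estimate with auxiliary integration variables.

\begin{lem}\label{osc}
Let $\Psi(u,v,\theta)$, with $u,v\in\R^d$ and $\theta\in\R^m$, be real, with bounded derivatives of every order on a ball of radius $r\lesssim1$. Let $a$ be adapted to this ball, and let $M=\partial_{(u,\theta)}\partial_{(v,\theta)}\Psi$ at its center. There is a constant $C_0$, depending only on $d,m$ and the bounds for $\Psi$, such that if $\sv_J(M)\ge C_0r$, then
\[
Ah(v)=\iint e^{i\lambda\Psi}a\,h(u)\,du\,d\theta
\quad\text{satisfies}\quad
\|A\|_{L^2\to L^2}\lesssim r^{d+m}\prod_{j\le J}\big(\lambda r^2\sv_j(M)\big)^{-1/2}.
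\]
\end{lem}

\begin{proof}
By the Cauchy--Binet formula, some $J$ rows of $M$ form a matrix whose singular values have product $\gtrsim\sv_1(M)\cdots\sv_J(M)$. The $j$th of them is at most $\sv_j(M)$, so it is comparable to $\sv_j(M)$. Let $W$ be the corresponding coordinate subspace of $(u,\theta)$-space. Apply Cauchy--Schwarz in the $W^\perp$ variables and expand the square. This gives
\[
\|Ah\|_2^2\lesssim r^{d+m-J}\int_W\int_{\R^d}|h(u)|\,|h(u+\Delta_u)|\,|I(u,\Delta)|\,du\,d\Delta.
\]
Here $\Delta=(\Delta_u,\Delta_\theta)$, and $I$ is an integral in $(v,\theta)$ with an adapted amplitude and with phase $\lambda$ times
\[
\Psi(u+\Delta_u,v,\theta+\Delta_\theta)-\Psi(u,v,\theta).
\]
The gradient of this difference in $(v,\theta)$ is $M^T\Delta+O(r|\Delta|)$. It has size comparable to $|M^T\Delta|$ if $C_0$ is large. Its higher derivatives are $O(|\Delta|)=O(|M^T\Delta|/r)$. Integration by parts gives
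\[
|I|\lesssim r^{d+m}(1+\lambda r|M^T\Delta|)^{-J-1}.
\]
Now use Cauchy--Schwarz in $u$ and integrate over $W$.
\end{proof}

\begin{lem}\label{count}
Let $\pi_1,\pi_2,\pi_3$ be maps defined on a countable set $\mathcal P$. Suppose that for all $i,j$ at most $\Pi$ pairs $(P,P')\in\mathcal P^2$ satisfy $\pi_1P=i$, $\pi_2P'=j$ and $\pi_3P=\pi_3P'$. Then for nonnegative $a_1,a_2,a_3$,
\[
\sum_{P\in\mathcal P}a_1(\pi_1P)a_2(\pi_2P)a_3(\pi_3P)\le\Pi^{1/2}\|a_1\|_{\ell^2}\|a_2\|_{\ell^2}\|a_3\|_{\ell^2}.
\]
\end{lem}

\begin{proof}
By Cauchy--Schwarz, the square of the left side is at most $\|a_3\|_{\ell^2}^2$ times
\[
\sum_{\pi_3P=\pi_3P'}[a_1(\pi_1P)a_2(\pi_2P')]\,[a_1(\pi_1P')a_2(\pi_2P)]
\le\sum_{\pi_3P=\pi_3P'}a_1(\pi_1P)^2a_2(\pi_2P')^2.
\]
The last sum is at most $\Pi\|a_1\|_{\ell^2}^2\|a_2\|_{\ell^2}^2$.
\end{proof}

\section{Sobolev estimates at $L^2\times L^2\to L^2$}\label{smoothing}

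Put $n=\lfloor k/2\rfloor+1\ge2$. Let $a$ be smooth and compactly supported in $(1/2,3)\times\supp\psi\times(\R^{2d}\setminus\{0\})$. For $\lambda\ge1$ define
\[
\A_t^\lambda(f,g)(x)=\iint\hat f(\xi)\hat g(\eta)e^{ix\cdot(\xi+\eta)}
\int_Se^{-it(\xi\cdot y+\eta\cdot z)}a\big(t,y,z,\tfrac\xi\lambda,\tfrac\eta\lambda\big)\,dS\,d\xi\,d\eta.
\]

\begin{thm}[Decay of the dyadic pieces]\label{pieces}
Let $\|f\|_2=\|g\|_2=1$. Then
\begin{equation}\label{fixed}
\sup_t\|\A_t^\lambda(f,g)\|_2^2\lesssim\lambda^{1-n}.
\end{equation}
If $k$ is odd, then also, for every $\eps>0$,
\begin{equation}\label{spacetime}
\int\|\A_t^\lambda(f,g)\|_2^2\,dt\lesssim_\eps\lambda^{-n+\ell_k+\eps}.
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{pieces}]
A dyadic decomposition in $|(\xi,\eta)|$ writes $\A_t$, for $t\in[1,2]$, as a sum of operators $\A_t^\lambda$ with $\lambda=2^j$ and a low-frequency term. The operator $\lambda^{-1}\partial_t\A^\lambda_t$ has the same form as $\A_t^\lambda$. On an interval $I$ of length $1/\lambda$,
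\[
\sup_I|u|^2\lesssim\lambda\int_I\big(|u|^2+|\lambda^{-1}u'|^2\big)\,dt.
\]
Cover $E$ by such intervals and use \eqref{fixed}. This bounds $\|\sup_{t\in E}|\A_t^\lambda(f,g)|\|_2^2$ by $\lambda^{1-n+\beta+\eps}\|f\|_2^2\|g\|_2^2$. For odd $k$, we may instead cover $[1,2]$ and use \eqref{spacetime}, which replaces $\beta$ by $\ell_k$. Only frequencies $O(\lambda)$ of $f$ and $g$ enter, so
\[
\big\|\sup_{t\in E}|\A_t^\lambda(f,g)|\big\|_2\lesssim_\eps\lambda^{s_1+s_2-\sigma+\eps}\|f\|_{H^{-s_1}}\|g\|_{H^{-s_2}}.
\]
This is summable over $\lambda$. The low-frequency term and its $t$-derivative have bounded, compactly supported multipliers, so Plancherel's theorem and Young's inequality control them.
\end{proof}

\subsection{Reduction to an antisymmetric form}
By compactness, it suffices to prove Theorem \ref{pieces} when $a$ is supported in a sufficiently small neighborhood of a given point $(t_0,P_0,\Xi_0)$. If $\Xi_0$ is not normal to $S$ at $P_0$, integration by parts on $S$ gives rapid decay in $\lambda$. So assume that $\nn=\Xi_0/|\Xi_0|$ is normal. Put $T=\nn^\perp\subset\R^{2d}$ and parametrize $S$ by
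\[
(y(\vt),z(\vt))=P_0+\vt+\varphi(\vt)\nn,\qquad \vt\in T,\quad\varphi(0)=0,\quad\varphi'(0)=0.
\]
Then $\rank\varphi''(0)\ge k$. Write
\[
p=(\vt,\xi,\eta),\qquad p_0=(0,\Xi_0),\qquad\phi(p)=\xi\cdot y(\vt)+\eta\cdot z(\vt).
\]
Apply Plancherel's theorem and set $F(\xi)=\lambda^{d/2}\hat f(\lambda\xi)$ and $G(\eta)=\lambda^{d/2}\hat g(\lambda\eta)$. We must estimate
\[
\mathcal T_b(F,G)(t,\zeta)=\lambda^{d/2}\iint e^{-i\lambda t\phi(\vt,\xi,\zeta-\xi)}b(t,\vt,\xi,\zeta-\xi)F(\xi)G(\zeta-\xi)\,d\vt\,d\xi,
\]
where $b$ is smooth and supported near $(t_0,p_0)$. Let $\|\mathcal T_b\|$ denote the norm from $L^2\times L^2$ to $L^2(dt\,d\zeta)$.

At a point $p$, put
\[
Y=y'(\vt),\qquad Z=z'(\vt),\qquad w=z(\vt)-y(\vt),\qquad Q=\phi_{\vt\vt}(p).
\]
We regard $Q$ both as a bilinear form and as a symmetric map on $T$. On vectors $\nu=(e,\delta,X,X')\in\R^d\times\R\times T\times T\cong\R^{5d-1}$, define the antisymmetric form
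\begin{equation}\label{B}
B_p(\nu_1,\nu_2)=\big[e_2\cdot(YX_1-ZX_1'-\delta_1w)+Q(X_1,X_2')\big]-[1\leftrightarrow2].
\end{equation}
Let $B_p^0$ be its restriction to $\{\delta=0\}$.

\begin{lem}\label{ball}
Let $b$ be adapted to a ball of radius $r$ centered at $(t_1,p_1)$, and assume $|\phi_\vt(p_1)|\le C_1r$. There is a constant $C_2$, depending on $C_1$, such that if $\sv_J(B_{p_1})\ge C_2r$, then
\[
\|\mathcal T_b\|^2\lesssim\lambda^dr^{5d-1}\prod_{j\le J}\big(\lambda r^2\sv_j(B_{p_1})\big)^{-1/2}.
\]
The same holds for the $L^2(d\zeta)$ norm at each fixed $t$, with $B^0_{p_1}$ and $r^{5d-2}$ in place of $B_{p_1}$ and $r^{5d-1}$.
\end{lem}

\begin{proof}
Expand $\|\mathcal T_b(F,G)\|_2^2$. The frequencies satisfy $\xi+\eta=\xi'+\eta'$, so we can write $\eta=\xi'+\omega$ and $\eta'=\xi+\omega$. With $h_\omega(\xi)=F(\xi)\overline{G(\xi+\omega)}$ we get
\[
\|\mathcal T_b(F,G)\|_2^2=\lambda^d\int\langle A_\omega h_\omega,h_\omega\rangle\,d\omega
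\le\lambda^d\sup_\omega\|A_\omega\|\;\|F\|_2^2\|G\|_2^2.
\]
The kernel of $A_\omega$, in the variables $(\xi,\xi')$, is $\int e^{-i\lambda\Psi}b(t,p)\overline{b(t,p')}\,dt\,d\vt\,d\vt'$, where
\[
\Psi=t[\phi(p)-\phi(p')],\qquad p=(\vt,\xi,\xi'+\omega),\qquad p'=(\vt',\xi',\xi+\omega).
\]
The gradient of $\Psi$ in $(\xi,t,\vt,\vt')$ is
\begin{equation}\label{grad}
\mathcal G=\big(t[y(\vt)-z(\vt')],\ \phi(p)-\phi(p'),\ t\phi_\vt(p),\ -t\phi_\vt(p')\big).
\end{equation}
Suppose that $p=p'$, and give $(\xi',t,\vt,\vt')$ the increment $(e,t\delta,X,X')$. Up to terms containing a factor $\phi_\vt(p)$, the increment of $\mathcal G$ is
\begin{equation}\label{dG}
\big(t(YX-ZX'-\delta w),\ w\cdot e,\ t(QX+Z^Te),\ -t(QX'+Y^Te)\big).
\end{equation}
Pairing \eqref{dG} with $(e_2,t\delta_2,X_2',X_2)$ gives $tB_p(\nu,\nu_2)$.

The kernel of $A_\omega$ vanishes unless $\omega=\eta_1-\xi_1+O(r)$. In that case its amplitude is adapted to a ball of radius $O(r)$. By \eqref{dG}, the mixed Hessian on this ball is $B_{p_1}+O(r)$, up to bounded matrix factors with bounded inverses. Apply Lemma \ref{osc} with $\theta=(t,\vt,\vt')$, so that $m=4d-1$. For fixed $t$, take $\theta=(\vt,\vt')$.
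\end{proof}

\subsection{The estimate for a fixed dilation}
In the next two lemmas, $Y,Z,w,Q$ are evaluated at $p_0$. Thus $X=(YX,ZX)$ for $X\in T$, and $Q=|\Xi_0|\varphi''(0)$. Set
\[
K=\ker Q\subset T,\qquad V=K^\perp\subset\R^{2d},\qquad U=(YK+ZK)^\perp\subset\R^d.
\]
Then $D:=\dim V=\rank Q+1\ge k+1$. Also $U\times U\subset V$, so $\dim U\le D/2$. By \eqref{dG}, the kernel $\N$ of $B_{p_0}$ is defined by
\begin{equation}\label{ker}
YX-ZX'=\delta w,\qquad w\cdot e=0,\qquad QX=-Z^Te,\qquad QX'=-Y^Te.
\end{equation}
For a subspace $\N'\subset\N$, let $e(\N')$ be its projection to the $e$ coordinate. Let $\mathcal F=\{\nu\in\N:e=0\}$, and put $R=2d-2+2n$.

\begin{lem}\label{rank}
We have $\rank B^0_{p_0}\ge R$. If $k$ is odd, then either $\rank B_{p_0}\ge R+2$, or
\begin{equation}\label{critical}
\rank B_{p_0}=R,\qquad\dim U=n,\qquad K=U^\perp\times U^\perp,\qquad w\perp U,\qquad e(\N)=U.
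\end{equation}
\end{lem}

\begin{proof}
The last two equations in \eqref{ker} force $e\perp ZK$ and $e\perp YK$. Hence $e(\N)\subset U':=U\cap w^\perp$. The space $\mathcal F$ is the kernel of the map $(\delta,X,X')\mapsto YX-ZX'-\delta w$ on $\R\times K\times K$. The range of this map is $U^\perp+\R w=(U')^\perp$. Therefore
\[
\dim\mathcal F=1+2(2d-D)-(d-\dim U'),
\]
and
\begin{equation}\label{rk}
\rank B_{p_0}=2d-2+2D-\dim U'-\dim e(\N)\ge2d-2+D.
\end{equation}
The same count without $\delta$ and without the equation $w\cdot e=0$ gives
\[
\rank B^0_{p_0}\ge2d-2+2D-2\dim U\ge2d-2+D.
\]
Since $D\ge2n-1$ and the rank is even, the first claim follows.

If $k$ is odd, then $D\ge2n$. Since the rank in \eqref{rk} is even, it is either at least $R+2$ or equal to $R$. In the second case $D=2n$ and $e(\N)=U'=U$ has dimension $n$. Then $V=U\times U$, and \eqref{critical} follows.
\end{proof}

Apply Lemma \ref{ball} at $p_0$, with $r$ a small constant and $J=R$. Since $d-R/2=1-n$, this proves \eqref{fixed}. If $\rank B_{p_0}\ge R+2$, taking $J=R+2$ proves \eqref{spacetime} in the same way. It remains to prove \eqref{spacetime} under the assumption \eqref{critical}.

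\subsection{Thinness of the degenerate set}
Write $B_p$ in blocks with respect to $\N^\perp\oplus\N$. For $p$ near $p_0$, the Schur complement
\[
\Omega(p)=B_{22}-B_{21}B_{11}^{-1}B_{12}
\]
is an antisymmetric form on $\N$ that depends smoothly on $p$. It satisfies $\Omega(p_0)=0$ and $d\Omega(p_0)=dB_{22}(p_0)$. Moreover
\begin{equation}\label{svs}
\sv_R(B_p)\approx1,\qquad\sv_{R+1}(B_p)=\sv_{R+2}(B_p)\approx|\Omega(p)|,
\end{equation}
where $|\cdot|$ is the Hilbert--Schmidt norm. Define a linear map $\mathcal D$ on $\N$ by
\[
\mathcal D(e,\delta,X,X')=\big(d\Omega(p_0)[X,0,e],\ d\Omega(p_0)[X',e,0]\big),
\]
where the brackets give a direction in $(\vt,\xi,\eta)$.

\begin{lem}\label{thin}
Under \eqref{critical}, $\kappa:=\rank\mathcal D\ge\min\{3,n-1\}$.
\end{lem}

\begin{proof}
Let $\N_0=\ker\mathcal D$. Since $e(\N)=U$,
\begin{equation}\label{kappa}
\kappa=\rank(\mathcal D|_{\mathcal F})+n-\dim e(\N_0).
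\end{equation}

\emph{Step 1: two formulas for $d\Omega$.} Let $L=\phi_{\vt\vt\vt}(p_0)$, a symmetric trilinear form on $T$. The derivatives at $p_0$ in a direction $(W,\dot\xi,\dot\eta)$ are
\begin{gather*}
(\dot YX,\dot ZX)=\varphi''(W,X)\nn,\qquad\dot w=(Z-Y)W,\\
\dot Q(X,X')=L(W,X,X')+\big((\dot\xi,\dot\eta)\cdot\nn\big)\varphi''(X,X').
\end{gather*}
Every term $\varphi''(\gamma,\cdot)$ with $\gamma\in K$ vanishes. Take $\nu_1=(0,\delta,\gamma,\gamma')\in\mathcal F$ and $\nu_2\in\N$. By \eqref{ker}, $e_2\cdot(Z-Y)W=-Q(W,X_2-X_2')$. So \eqref{B} gives
\begin{equation}\label{first}
\dot\Omega(\nu_1,\nu_2)=\delta Q(W,X_2-X_2')+L(\gamma,W,X_2')-L(\gamma',W,X_2).
\end{equation}
In a direction $(\gamma,0,0)$ with $\gamma\in K$, we have $\dot Y=\dot Z=0$ and $\dot w\perp U$. Hence, for all $\nu_1,\nu_2\in\N$,
\begin{equation}\label{second}
\dot\Omega(\nu_1,\nu_2)=\Gamma_\gamma(\nu_1,\nu_2):=L(\gamma,X_1,X_2')-L(\gamma,X_2,X_1').
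\end{equation}

\emph{Step 2: if $\Gamma_\gamma\ne0$ for some $\gamma\in K$, then $\rank(\mathcal D|_{\mathcal F})\ge2$.} There is $\alpha\in U^\perp$ such that, for $a=(\alpha,0)$ and $b=(0,\alpha)$, the forms $\Gamma_a$ and $\Gamma_b$ are not both zero. The vectors $(0,0,b,0)$, $(0,0,0,a)$ and $(0,0,a,b)$ lie in $\mathcal F$. By \eqref{second}, their images under $\mathcal D$ are $(\Gamma_b,0)$, $(0,\Gamma_a)$ and $(\Gamma_a,\Gamma_b)$. These span a space of dimension at least two.

\emph{Step 3: if $\Gamma_\gamma=0$ for all $\gamma\in K$, or if $e(\N_0)=U$, then $\dim e(\N_0)\le1$.} Now let $a=(w,0)$ and $b=(0,w)$, which lie in $K$. Take $\nu_0\in\N_0$, $\nu_2\in\N$ and $W\in\{X_0,X_0'\}$. Then the right side of \eqref{first} vanishes for every $\nu_1\in\mathcal F$. The choices $(\delta,\gamma,\gamma')=(0,b,0)$, $(0,0,a)$, $(0,a,b)$ and $(1,a,0)$ give
\begin{gather}
L(b,W,X_2')=0,\qquad L(a,W,X_2)=0,\label{i}\\
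-Q(W,X_2-X_2')=L(a,W,X_2')=L(b,W,X_2).\label{ii}
\end{gather}
Fix $e_2\in U$, and choose $\nu_2\in\N$ with this first coordinate. Under the second hypothesis, choose $\nu_2\in\N_0$. We claim that
\[
L(a,X_0,X_2')=L(b,X_0',X_2)=0.
\]
Under the first hypothesis, these two numbers equal $L(a,X_0',X_2)$ and $L(b,X_0,X_2')$, which vanish by \eqref{i}. Under the second, apply \eqref{i} with $\nu_0$ and $\nu_2$ interchanged.

By \eqref{ii}, $Q(X_0,X_2-X_2')=Q(X_0',X_2-X_2')=0$. By \eqref{ker} and $w\perp U$,
\[
Q(X_0,X_2')=-e_2\cdot YX_0=-e_2\cdot ZX_0'=Q(X_0',X_2).
\]
Together these give $Q(X_0-X_0',X_2)=Q(X_0-X_0',X_2')=0$. By \eqref{ker} again, $e_2$ is orthogonal to both $Z(X_0-X_0')$ and $Y(X_0-X_0')$. Since $e_2\in U$ was arbitrary, $X_0-X_0'\in K$. Therefore
\[
0=Q(X_0-X_0')=Y^Te_0-Z^Te_0.
\]
This says that $(e_0,-e_0)\perp T$, that is, $(e_0,-e_0)\in\R\nn$. Step 3 follows.

Since $n\ge2$, Step 3 rules out $e(\N_0)=U$. If all $\Gamma_\gamma$ vanish, then \eqref{kappa} and Step 3 give $\kappa\ge n-1$. Otherwise \eqref{kappa} and Step 2 give $\kappa\ge2+1$.
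\end{proof}

\subsection{The estimate averaged over dilations}
\begin{proof}[Proof of \eqref{spacetime} under \eqref{critical}]
Decompose $b=\sum_\rho b_\rho$ by smooth cutoffs in $|\Omega(p)|$, where $\rho=2^j\lambda^{-1/3}\lesssim1$ and $j\ge0$. On $\supp b_\rho$ we have $|\Omega|\approx\rho$ if $j\ge1$, and $|\Omega|\lesssim\rho$ if $j=0$. We shall prove
\begin{equation}\label{goal}
\|\mathcal T_{b_\rho}\|^2\lesssim\lambda^{-n}\rho^{\kappa-3}.
\end{equation}
By Lemma \ref{thin}, $\rho^{\kappa-3}\lesssim\lambda^{\ell_k}$. There are $O(1+\log\lambda)$ values of $\rho$, so \eqref{goal} implies \eqref{spacetime}.

\emph{Step 1: small balls.} We use a large constant $C_1$, fixed in Step 2, and then a small constant $c$. Put $r=c\rho$. Write $b_\rho=\sum_qb_q$, where $q=(t,\vt,\xi,\eta)$ runs over the lattice of spacing $r$ and $b_q$ is adapted to a ball of radius $O(r)$ about $q$. Discard the zero terms. If $|\phi_\vt|\le C_1r$ at $q$, then Lemma \ref{ball} and \eqref{svs} give
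\begin{equation}\label{fine}
\|\mathcal T_{b_q}\|^2\lesssim\Lambda^2:=\lambda^dr^{5d-1}(\lambda r^2)^{-R/2}(\lambda r^3)^{-1}.
\end{equation}
For $j\ge1$ we take $J=R+2$, which is allowed because $c$ is small. For $j=0$ we take $J=R$ and use $\lambda r^3\approx1$.

\emph{Step 2: localization in the dual variables.} We pair $\mathcal T_{b_\rho}(F,G)$ with a function $H(t,\zeta)\in L^2$. Decompose $F=\sum_{u\in r\Z^d}F_u$ orthogonally, where $F_u$ is a superposition of the exponentials $e^{-i\lambda\tilde u\cdot\xi}$ with $\tilde u\in u+[0,r)^d$. Decompose $G=\sum_vG_v$ in the same way. Likewise write $H=\sum_{x,\tau}H_{x,\tau}$, using the exponentials $e^{i\lambda(\tilde x\cdot\zeta+\tilde\tau t)}$.

When these exponentials are inserted in $\iint\mathcal T_{b_q}(F_u,G_v)H_{x,\tau}$, the phase is $\lambda$ times
\[
-t\phi-\tilde u\cdot\xi-\tilde v\cdot\eta+\tilde x\cdot(\xi+\eta)+\tilde\tau t.
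\]
Call $P=(q,u,v,x,\tau)$ \emph{resonant} if, at $q$,
\begin{equation}\label{res}
|\tau-\phi|+|\phi_\vt|+|x-u-ty|+|x-v-tz|\le C_1r.
\end{equation}
Suppose that $P$ is not resonant and $C_1$ is large. Then on $\supp b_q$ the gradient of the displayed function in $(t,\vt,\xi,\eta)$ has size
\[
\gtrsim r(1+|x-u|+|x-v|+|\tau|),
\]
and its higher derivatives are bounded. Since $\lambda r^2\gtrsim\lambda^{1/3}$, integration by parts bounds the integral over $(t,\vt,\xi,\eta)$ by $\lambda^{-N}(1+|x-u|+|x-v|+|\tau|)^{-N}$, for every $N$. There are $\lambda^{O(1)}$ points $q$. By Young's inequality and Plancherel's theorem, the nonresonant terms therefore contribute $O(\lambda^{-N}\|F\|_2\|G\|_2\|H\|_2)$ in total, for every $N$.

On the set $\mathcal P$ of resonant tuples, define
\[
\pi_1P=(\xi,u),\qquad\pi_2P=(\eta,v),\qquad\pi_3P=(t,\xi+\eta,x,\tau).
\]
Let $a_1(\xi,u)$ be the $L^2$ norm of $F_u$ on a ball of radius $Cr$ about $\xi$. Define $a_2$ and $a_3$ from $G_v$ and $H_{x,\tau}$ in the same way. The $\ell^2$ norms of $a_1,a_2,a_3$ are $O(\|F\|_2)$, $O(\|G\|_2)$, $O(\|H\|_2)$. By \eqref{fine}, the term indexed by $P$ is $O(\Lambda\,a_1(\pi_1P)a_2(\pi_2P)a_3(\pi_3P))$. Lemma \ref{count} now gives
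\begin{equation}\label{two}
\|\mathcal T_{b_\rho}\|^2\lesssim\Lambda^2\Pi+\lambda^{-N}.
\end{equation}

\emph{Step 3: the count.} To bound $\Pi$, fix $(\xi,u)$ and $(\eta',v')$, and put $\omega=\eta'-\xi$. Consider a pair $(P,P')$ with these values and with $\pi_3P=\pi_3P'$. Then $\eta=\xi'+\omega$. By \eqref{res}, the lattice point $(\xi',t,\vt,\vt')$ determines the pair up to $O(1)$ choices. In the notation of \eqref{grad}, this point satisfies
\[
\mathcal G=(v'-u,0,0,0)+O(r),\qquad\Omega(p)=O(r),\qquad\Omega(p')=O(r).
\]
Consider the map
\[
(\xi',t,\vt,\vt')\mapsto(\mathcal G,\Omega(p),\Omega(p'))
\]
at $p=p'=p_0$ and $t=t_0$. By \eqref{dG}, $d\mathcal G$ has rank $R$, and its kernel is $\N$ after rescaling $\delta$. On that kernel, the differential of the last two components is $\mathcal D$. So the map has rank $R+\kappa$.

Choose an invertible minor of this size. If the support of $b$ is small enough, the chosen components are bi-Lipschitz in the chosen variables, uniformly in $\xi$, $\omega$ and the other variables. Each choice of the other $5d-1-R-\kappa$ lattice coordinates thus leaves $O(1)$ solutions. Hence
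\[
\Pi\lesssim r^{-(5d-1-R-\kappa)}.
\]
Substituting in \eqref{two} gives $\Lambda^2\Pi\lesssim\lambda^{d-R/2-1}r^{\kappa-3}=\lambda^{-n}r^{\kappa-3}$. This proves \eqref{goal}, and with it Theorem \ref{pieces}.
\end{proof}

\section{Lebesgue bounds for the multi-scale maximal operator}\label{lebesgue}

We use two standard results. The first is bilinear Riesz--Thorin interpolation, which allows target exponents below $1$ \cite[Section 7.2]{Gra}. It applies to our maximal operators after the suprema are linearized. The second is Rubio de Francia's theorem \cite[Theorem A]{RdF}: if a compactly supported finite measure has Fourier transform $O(|\xi|^{-a})$ with $a>1/2$, then the maximal operator over all its dilates is bounded on $L^p$ for $p>1+1/(2a)$.

\begin{proof}[Proof of Theorem \ref{multi}]
Let $P_j$ be the usual smooth Fourier cutoff to $|\xi|\lesssim2^j$, and let $\Delta_j=P_j-P_{j-1}$. Write $\A^{(l)}=\sup_{t\in E}|\A_{2^{-l}t}|$, and let $M$ be the Hardy--Littlewood maximal operator. Telescoping gives $\M_E\le\sum_{j\ge0}\M_j$, where $\M_0(f,g)=\sup_l\A^{(l)}(P_lf,P_lg)$ and, for $j\ge1$,
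\[
\M_j(f,g)=\sup_l\A^{(l)}(\Delta_{l+j}f,P_{l+j}g)+\sup_l\A^{(l)}(P_{l+j-1}f,\Delta_{l+j}g).
\]
The convolution of $\mu$ with an $L^1$-normalized Schwartz function at scale $2^{-j}$ is $O(2^j(1+|y|+|z|)^{-N})$. Hence
\begin{equation}\label{crude}
\M_j(f,g)\lesssim2^jMf\,Mg.
\end{equation}

Fix $0<s<\sigma$. For each lattice unit cube $I$, let $\chi_I$ be the corresponding translate of a fixed bump function that equals $1$ on a sufficiently large ball. Since $\mu$ has compact support, Theorem \ref{main} gives
\[
\|\A_E(u,h)\|_{L^2(I)}\lesssim\|\chi_Iu\|_{H^{-s}}\|\chi_Ih\|_2.
\]
We also have $\sum_I\|\chi_Iu\|_{H^{-s}}^2\lesssim\|u\|_{H^{-s}}^2$ and $\|\chi_IP_0g\|_2\lesssim\inf_IMg$. Summing over $I$ and rescaling, we obtain
\begin{align*}
\|\A^{(l)}(\Delta_{l+j}f,h)\|_1&\lesssim2^{-js}\|\Delta_{l+j}f\|_2\|h\|_2,\\
\|\A^{(l)}(\Delta_{l+j}f,P_lg)/Mg\|_2&\lesssim2^{-js}\|\Delta_{l+j}f\|_2.
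\end{align*}
Write $P_{l+j}g=P_lg+\sum_{i=1}^j\Delta_{l+i}g$. For the first term, bound the supremum in $l$ by an $\ell^2$ sum. For the others, bound it by an $\ell^1$ sum. The $L^1$ norm of the first part of $\M_j(f,g)$ is then at most a constant times
\[
2^{-js}\|Mg\|_2\Big(\sum_l\|\Delta_{l+j}f\|_2^2\Big)^{1/2}+2^{-js}\sum_{i=1}^j\sum_l\|\Delta_{l+j}f\|_2\|\Delta_{l+i}g\|_2.
\]
The second part is symmetric. Therefore
\[
\|\M_j(f,g)\|_1\lesssim(1+j)2^{-js}\|f\|_2\|g\|_2.
\]

Interpolate this with the bound $O(2^j)$ on $L^{p_1}\times L^{p_1}\to L^{p_1/2}$ that \eqref{crude} gives for $p_1>1$. If the second bound has weight $\theta<s/(1+s)$, the resulting norms decay geometrically in $j$. Letting $p_1\to1$ and $s\to\sigma$, we get
\[
\M_E:L^p\times L^p\to L^{p/2}\qquad\text{for }p_*:=1+\frac1{1+2\sigma}<p\le2.
\]

Finally, $|\mu|$ is dominated by a positive $k$-curved measure. The marginals of that measure on the two factors $\R^d$ have Fourier decay $k/2$ by \cite{Littman}. Rubio de Francia's theorem therefore gives the $L^p\times L^\infty\to L^p$ and $L^\infty\times L^p\to L^p$ bounds for $p>1+1/k$. Since $p_*\ge1+1/k$, interpolation with the trivial $L^\infty\times L^\infty\to L^\infty$ bound covers the square $0\le1/p,1/q<1/p_*$.
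\end{proof}

\section{Necessary conditions}\label{necessary}

We write $\mathbf e_j$ for the coordinate vectors. In both constructions, $\Theta\ge0$ denotes a smooth convex function of the unused variables that vanishes near the origin and tends to infinity. It is omitted if there are no such variables.

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
By dilation we may assume $1\in E$. Let $n=\lfloor k/2\rfloor+1$, so that $2\le n\le d$. On $\R^n\times\R^n$, consider
\[
h(\xi,\eta)=|\xi|+|\eta|+|\xi+\eta|
\]
near $\Xi_0=(\mathbf e_1,\mathbf e_2)$. Its Hessian at $\Xi$ is positive semidefinite, with kernel $\R\Xi$. So $\nabla h$ maps a conic neighborhood of $\Xi_0$ onto a piece of hypersurface $S'\subset\R^{2n}$ with definite second fundamental form, and $\Xi$ is normal to $S'$ at $\nabla h(\Xi)$.

Let $\mu'$ be a smooth density on $S'$ with small support that is nonzero at $\nabla h(\Xi_0)$. For $\Xi$ near $\Xi_0$, stationary phase gives
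\[
\widehat{\mu'}(\lambda\Xi)=\lambda^{-(2n-1)/2}e^{-i\lambda h(\Xi)}\big(c(\Xi)+O(\lambda^{-1})\big),
\]
where $c$ is continuous and $c(\Xi_0)\ne0$. Take
\[
\hat f(\xi)=e^{i|\xi|}\chi(\xi/\lambda-\mathbf e_1),\qquad\hat g(\eta)=e^{i|\eta|}\chi(\eta/\lambda-\mathbf e_2),
\]
with $\chi\ge0$ a bump function of small support. In the integral for the Fourier transform of $\A_1(f,g)$ at $\zeta$, the phases combine to the constant $e^{-i|\zeta|}$. So this Fourier transform has size $\gtrsim\lambda^{1/2}$ on a set of measure $\approx\lambda^n$. Thus \eqref{sob} implies $\lambda^{(n+1)/2}\lesssim\lambda^{n-s_1-s_2}$, that is, $s_1+s_2\le(n-1)/2$. Tensoring $\mu'$, $f$ and $g$ with fixed nonnegative bumps gives the same conclusion for a density on $S'\times\R^{2d-2n}$.

It remains to close up the surface. Near its base point, write $S'=\{\Phi=1\}$ with $\Phi''$ positive definite. Using a cutoff on a small ball, replace $\Phi$ outside that ball by its quadratic Taylor polynomial. This makes $\Phi$ uniformly convex on $\R^{2n}$. The hypersurface $S=\{\Phi+\Theta=1\}\subset\R^{2d}$ is closed and convex, and it contains a piece of $S'\times\R^{2d-2n}$. It has at least $2n-1\ge k$ nonzero curvatures everywhere, since each tangent space meets $\R^{2n}\times\{0\}$ in dimension at least $2n-1$.

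Finally, the estimate \eqref{sob} for $\A_1$ passes from surface measure on $S$ to every smooth density on $S$. To see this, write the density as a rapidly convergent superposition of characters $e^{i(\alpha\cdot y+\alpha'\cdot z)}$. Each character only modulates $f$, $g$ and the output, and modulation by $\alpha$ has norm $O((1+|\alpha|)^s)$ on $H^{-s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
We first construct the surface. Let $r_1,r_2$ be the norms of the two factors of $\R^4=\R^2\times\R^2$. Put $\Phi=4(r_1-1)^2+4(r_2-1)^2$, and consider $\{\Phi+\Theta=1\}\subset\R^4\times\R^{2d-4}$.

Where $\Phi>0$, the slice by a translate of $\R^4$ is a tube $(r_1,r_2)=(1+\epsilon\cos\alpha,1+\epsilon\sin\alpha)$ with $0<\epsilon\le1/2$. Its principal curvatures are $1/\epsilon$, $\cos\alpha/r_1$ and $\sin\alpha/r_2$. Where $\Phi=0$, the space $\R^4$ is tangent and $\Phi''$ has rank two. So at least two curvatures are nonzero everywhere.

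At a point where $(r_1,r_2)=(1/2,1)$ and the other variables vanish, exactly two curvatures are nonzero, and they have opposite signs. A $C^2$-small change makes the surface equal to its osculating quadric near this point, and keeps it $2$-curved. After an invertible affine map, we obtain a closed $2$-curved hypersurface that near $(\mathbf e_d,\mathbf e_d)$ is given by
\[
z_d-1=(1+y_1)(y_d-1).
\]

Write $x=(x',x_d)$, and take $f=g=\chi(x')\varrho(\lambda x_d)$. Here $\chi\ge0$ is smooth and positive exactly on $|x'|<\epsilon$. The function $\varrho\in C_c^\infty(\R)$ is real and nonzero, and $\hat\varrho$ vanishes to order at least $s_1+s_2$ at $0$. Then $\|f\|_{H^{-s_i}}\lesssim\lambda^{-1/2-s_i}$.

Let $t\in E$, $|x'|\le\epsilon/2$ and $x_d=t+\tau/\lambda$ with $|\tau|\le1$. Only a small neighborhood of $(\mathbf e_d,\mathbf e_d)$ contributes to $\A_t(f,g)(x)$. In the variable $u=\lambda t(y_d-1)$, the two factors involving $\varrho$ are
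\[
\varrho(\tau-u)\,\varrho(\tau-(1+y_1)u).
\]
For small $\epsilon$, their integral in $u$ is close to $\|\varrho\|_2^2$. So $\A_t(f,g)(x)\gtrsim\lambda^{-1}$ for large $\lambda$. As $t$ ranges over $E$, these points $x$ fill a set of measure $\approx N(E,1/\lambda)/\lambda$. Thus \eqref{sob} implies
\[
\lambda^{-3/2}N(E,1/\lambda)^{1/2}\lesssim\lambda^{-1-s_1-s_2},
\]
and so $s_1+s_2\le(1-\beta)/2$.

For the last assertion, let $f=g$ be the indicator function of $\{|x'|\le1,\ |x_d|\le\delta\}$; smooth majorants of comparable $L^2$ norm work equally well. Given $|x'|\le1/2$ and $\delta\le x_d\le1$, choose $t=x_d$. The integrand of $\A_t(f,g)(x)$ equals $1$ on the part of $S$ where $|y'|,|z'|\le\epsilon$ and $|y_d-1|\le\epsilon\delta/t$. Hence $\M_{[1,2]}(f,g)(x)\gtrsim\delta/x_d$. This gives
\[
\|\M_{[1,2]}(f,g)\|_1\gtrsim\delta\log(1/\delta),\qquad\text{while}\qquad\|f\|_2\|g\|_2\approx\delta.\qedhere
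\]
\end{proof}

\begin{rem}\label{general}
The exponent in \cite[Theorem 1.1]{BFO} is optimal among all multipliers with decay $a$. Take
\[
m(\xi,\eta)=e^{-i(\xi+\eta)\cdot\mathbf e_1}(1+|\xi|^2+|\eta|^2)^{-a/2}
\]
and $\hat f=\hat g=\chi(\cdot/\lambda)$, with $\chi\ge0$ supported in an annulus. The operator with multiplier $m(t\xi,t\eta)$ has output of size $\gtrsim\lambda^{2d-a}$ on $|x-t\mathbf e_1|\le c/\lambda$. So the smoothing estimate implies
\[
\lambda^{3d/2-a}N(E,1/\lambda)^{1/2}\lesssim\lambda^{d-s_1-s_2},
\]
which forces $s_1+s_2\le(2a-d-\beta)/2$.
\end{rem}

\end{document}
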